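\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}{Corollary}[theoremx]

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Groups with algebraic noncommutative cogrowth]{On groups whose noncommutative cogrowth series is algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sum of the words which represent the identity in a finitely generated group is an algebraic power series in noncommuting variables, over a field of characteristic zero, if and only if the group is virtually free.
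This proves the noncommutative form of the conjecture that algebraic cogrowth characterises virtually free groups, and extends the Muller--Schupp theorem from grammars to polynomial systems in which cancellation is allowed.
It follows that every group with an unambiguous context-free co-word problem is virtually free.
\end{abstract}
\maketitle

\section{Introduction}

Fix a group $G$ and a finite set $X$ which generates it as a monoid.
Given a regular language $R\subseteq X^*$, the \emph{cogrowth series} $C_R(z)$ enumerates, by length, the words of $R$ whose value in $G$ is trivial.
All of these series are specialisations of one power series in the noncommuting variables $X$, namely
\[
	W=\sum_{w\in X^*,\ \overline w=1} w ,
\]
which we call the \emph{noncommutative cogrowth series}.

A recurring problem is to recover the structure of $G$ from the equations that these series satisfy.
Kouksov~\cite{Kouksov} proved that only finite groups have rational cogrowth.
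If $G$ is virtually free, then its word problem is unambiguous context-free~\cite{MS83,MS85}.
By a theorem of Chomsky and Sch\"utzenberger~\cite{CS}, the series $W$ is then \emph{algebraic}: it is determined by finitely many polynomial equations in noncommuting variables (see Definition~\ref{def:algebraic}).
Every $C_R(z)$ is algebraic as a consequence.
Bishop~\cite{Bishop} extended this method to the groups which are virtually $\mathbb{Z}^n\times F_m$, for which every $C_R(z)$ is the diagonal of a rational function.
On the negative side, the cogrowth series is not D-finite for amenable groups of superpolynomial growth~\cite{BM}, nor for certain generating sets of a product of two free groups~\cite{GP} and of a virtually nilpotent group~\cite{Bodart}.
A folklore conjecture asserts that algebraic cogrowth characterises the virtually free groups (see \cite[\S1]{Bishop} and \cite[Conjecture~1.2]{AER}).

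We prove this conjecture for the series $W$.
Equations with coefficients in $\mathbb{N}$ amount to a context-free grammar, and for them the statement is the Muller--Schupp theorem~\cite{MS83,Dunwoody}.
That theorem is phrased in terms of algebraic series in \cite[Theorem~3.12]{Bartholdi}.
Its proof, however, does not survive subtraction.
It starts from the fact that all words derived from a nonterminal have the same value in $G$, whereas a system with signs may produce unwanted words and cancel them later.
Moreover, signs cannot be eliminated in general.
The complement of an unambiguous context-free language has an algebraic characteristic series, but it need not be context-free~\cite{HU}.

Our main result applies to all finitely generated groups and allows arbitrary coefficients.

\begin{restatable}{theoremx}{ThmA}\label{thm:main}
Let $G$ be a group with finite monoid generating set $X$, and let $K$ be a field of characteristic zero.
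The following are equivalent.
\begin{enumerate}
	\item $G$ is virtually free.
	\item The noncommutative cogrowth series $W$ is algebraic over $K$.
	\item The word problem of $G$ is the support of a series which is algebraic over $K$ and whose coefficients are non-negative rational numbers.
\end{enumerate}
\end{restatable}

The sign condition in (3) concerns the series and not its equations.
A context-free grammar in Chomsky normal form provides such a series, by counting derivations, so Theorem~\ref{thm:main} contains the Muller--Schupp theorem.

One obtains polynomial equations for $C_R(z)$ by substituting the transition matrices of an automaton for $R$ into a noncommutative system.
We say that a system \emph{computes the cogrowth} of $G$ if this works for every $R$ (see Section~\ref{sec:cogrowth}).

\begin{restatable}{corollaryx}{CorAa}\label{cor:system}
Some proper system over a field of characteristic zero computes the cogrowth of $G$ if and only if $G$ is virtually free.
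\end{restatable}

The \emph{co-word problem} is the complement of the word problem.
It is context-free for a wide range of groups, including the virtually abelian groups, $\mathbb{Z}\wr\mathbb{Z}$ and Thompson's group $V$~\cite{HRRT,LS}.
Our second corollary says that, outside the virtually free groups, this is never possible without ambiguity.

\begin{restatable}{corollaryx}{CorAb}\label{cor:coword}
A finitely generated group has an unambiguous context-free co-word problem if and only if it is virtually free.
\end{restatable}

For a virtually abelian group, the construction in \cite{Bishop} amounts to writing $W$ as the \emph{constant term of a rational series} (see Definition~\ref{def:ct}).
A much shorter argument gives the converse of this as well.
It is a weighted analogue of the theorem of Elder, Kambites and Ostheimer~\cite{EKO} on counter automata.

\begin{restatable}{theoremx}{ThmB}\label{thm:abelian}
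Over a field of characteristic zero, the series $W$ is the constant term of a rational series if and only if $G$ is virtually abelian.
\end{restatable}

Our results have two limits.
Theorem~\ref{thm:main} requires one system of equations for all $R$, and so it does not decide the conjecture for an individual series $C_R(z)$.
We also do not treat constant terms of algebraic series, which would combine our two theorems.

We fix notation and collect known results in Section~\ref{sec:background}.
In Section~\ref{sec:recurrence}, we delete all prefixes of a given length from an algebraic series, and show that the resulting sequence is governed by linear recurrences.
In Section~\ref{sec:ladders}, we filter the power series according to the width of the \emph{ladders} in the Cayley graph across which they have bounded rank.
In Section~\ref{sec:doubling}, we show that a linear recurrence can climb this filtration only at logarithmic speed.
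We deduce in Section~\ref{sec:main} that the Cayley graph has finite tree-width, and complete the proofs of the results above.

\section{Notation and background}\label{sec:background}

Throughout, $K$ is a field of characteristic zero.
A word $w\in X^*$ has length $|w|$ and value $\overline w\in G$, and the empty word is $\varepsilon$.
The \emph{word problem} is the set of words with value $1$.
Let $\Gamma$ be the undirected Cayley graph, in which $g$ is joined to $gx$ for $x\in X$.
We write $\|g\|$ for the distance from $1$ to $g$ in $\Gamma$, and $B_n=\{g\in G\mid \|g\|\leq n\}$.

Choose $\kappa\geq1$ so that the inverse of each generator is the value of a word of length at most $\kappa$.
A path of length $n$ in $\Gamma$ can then be replaced by a path with the same endpoints which is labelled by a word in $X^*$ of length at most $\kappa n$, and which stays within distance $\kappa$ of the original.

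\subsection{Noncommutative power series}

Let $\cP=K\langle\!\langle X\rangle\!\rangle$ be the algebra of formal sums $S=\sum_{w\in X^*}S(w)\,w$ with coefficients $S(w)\in K$.
The \emph{support} of $S$ is the set of words with $S(w)\neq0$, and its \emph{constant term} is $S(\varepsilon)$.
A square matrix over $\cP$ is invertible exactly when its constant term is invertible.

For $u\in X^*$, the \emph{left} and \emph{right quotients} of $S$ by $u$ are defined by
\[
	(\partial_uS)(v)=S(uv)\qquad\text{and}\qquad(\partial^uS)(v)=S(vu).
\]
They act on matrices entrywise.
If $T(\varepsilon)=0$, then
\begin{equation}\label{eq:quotient}
	T=\sum_{x\in X}(\partial^xT)\,x
	\qquad\text{and}\qquad
	\partial^x(ST)=S\,(\partial^xT),
\end{equation}
and the mirror images of these identities hold for left quotients.

\subsection{Algebraic series}

We use the standard notion of algebraicity, for which we refer to \cite[Chapter~IV]{SS} and \cite[\S6.6]{Stanley}.

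\begin{definition}\label{def:algebraic}
A \emph{proper system} is a list of equations $\xi_i=p_i$, for $1\leq i\leq N$, where each $p_i$ is a polynomial over $K$ in the noncommuting variables $X\cup\{\xi_1,\ldots,\xi_N\}$ which contains none of the monomials $1,\xi_1,\ldots,\xi_N$.
Such a system has a unique solution $(S_1,\ldots,S_N)$ in series with zero constant term.
A series is \emph{algebraic} if it has the form $\lambda+S_1$ for some $\lambda\in K$ and some proper system.
\end{definition}

The algebraic series form a subalgebra of $\cP$.
Let $\theta\colon\cP\to K[[z]]$ be the specialisation which sends each letter to $z$.

\begin{lemma}[see {\cite[\S6.6]{Stanley}}]\label{lem:commutative}
If $S\in\cP$ is algebraic, then $\theta(S)$ is algebraic over $K(z)$.
\end{lemma}

\begin{lemma}[Chomsky and Sch\"utzenberger~\cite{CS}]\label{lem:cs}
If $L\subseteq X^*$ is an unambiguous context-free language, then $\sum_{w\in L}w$ is algebraic.
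\end{lemma}

\begin{lemma}[Muller and Schupp~\cite{MS83,MS85}]\label{lem:ms}
If $G$ is virtually free, then its word problem and its co-word problem are deterministic context-free, and hence unambiguous.
\end{lemma}

Lemma~\ref{lem:ms} holds for every monoid generating set, since the deterministic context-free languages are closed under inverse homomorphisms and complements.

\subsection{Cogrowth series}\label{sec:cogrowth}

Suppose that $R$ is accepted by a deterministic automaton with transition matrices $M=(M_x)_{x\in X}$.
Let the row $\alpha$ and the column $\beta$ be the indicator vectors of the start state and of the accepting states.
Substituting $zM_x$ for each letter $x$ in a series $S$ gives
\begin{equation}\label{eq:automaton}
	\alpha\,S(zM)\,\beta=\sum_{w\in R}S(w)\,z^{|w|}.
\end{equation}
For $S=W$, this is $C_R(z)$.

The same substitution turns a proper system into commutative polynomial equations for the entries of the matrices $S_i(zM)$.
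The system \emph{computes the cogrowth} of $G$ if $C_R(z)=\alpha\,(I+S_1(zM))\,\beta$ for every automaton.

\begin{definition}\label{def:ct}
A series $S\in\cP$ is the \emph{constant term of a rational series} if there are a row $\alpha$, a column $\beta$, and a monoid homomorphism $\mu$ from $X^*$ to square matrices, all over a Laurent polynomial ring $K[y_1^{\pm1},\ldots,y_n^{\pm1}]$, such that each $S(w)$ is the coefficient of $y_1^0\cdots y_n^0$ in $\alpha\,\mu(w)\,\beta$.
\end{definition}

\subsection{Tree-width}

A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree.
Every edge must have both ends in some bag, and the nodes whose bags contain a given vertex must form a non-empty subtree.
The graph has \emph{finite tree-width} if the bags can be taken to have bounded size.

\begin{lemma}[Kuske and Lohrey~\cite{KL}; see also \cite{DW}]\label{lem:treewidth}
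A finitely generated group is virtually free if and only if its Cayley graph has finite tree-width.
\end{lemma}

We apply this criterion in the following familiar form.
A \emph{cone of level $n$} is a connected component $V$ of the subgraph of $\Gamma$ induced on $\{g\mid\|g\|\geq n\}$.
Its \emph{frontier} is $\operatorname{Fr}(V)=\{g\in V\mid\|g\|=n\}$.

\begin{lemma}\label{lem:frontier}
If the frontiers of all cones have bounded size, then $G$ is virtually free.
\end{lemma}

\begin{proof}
Each cone of level $n+1$ lies in a unique cone of level $n$, which we call its parent.
This makes the cones into a tree, rooted at the cone of level $0$.
The frontiers partition $G$.
The two ends of an edge lie either in one frontier, or in the frontiers of a cone and of its parent.
Let the bag of a cone be the union of its frontier with that of its parent, if it has one.
A vertex in $\operatorname{Fr}(V)$ then belongs to the bags of $V$ and of its children, and to no others.
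We have a tree decomposition with bounded bags, and Lemma~\ref{lem:treewidth} applies.
\end{proof}

\section{Deleting prefixes}\label{sec:recurrence}

In this section, $S=\lambda+S_1$ is an algebraic series, and $(S_1,\ldots,S_N)$ is the solution of a proper system.
We study the series
\begin{equation}\label{eq:h}
	h_j=\sum_{|u|=j}\partial_uS\in\cP\qquad(j\geq1).
\end{equation}
When $S=W$, the coefficient $h_j(v)$ counts the ways to close up the path $v$ in $j$ steps.
Our aim is to express the $h_j$ through sequences of the following kind.

\begin{definition}
A sequence $(\eta_m)_{m\geq0}$ in $\cP$ is \emph{recurrent} if there are a row $\alpha$, a square matrix $M$ and a column $\beta$, all with entries in $\cP$, such that $\eta_m=\alpha M^m\beta$ for every $m$.
\end{definition}

Let $z$ be a central variable, and define a linear map $\delta\colon\cP\to\cP[[z]]$ by
\[
	\delta T=\sum_{u\neq\varepsilon}\sum_{v\in X^*}T(uv)\,z^{|u|}\,v .
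\]
Thus $\delta S=\delta S_1=\sum_{j\geq1}h_jz^j$, and $\delta x=z$ for each letter $x$.
A factorisation of $uv$ into two words cuts it either after the last letter of $u$, or somewhere before that letter.
These two cases give the product rule
\begin{equation}\label{eq:leibniz}
	\delta(TT')=\delta(T)\,T'+\theta(T)\,\delta(T').
\end{equation}

Let $k\subseteq K((z))$ be the field generated over $K$ by $z,\theta(S_1),\ldots,\theta(S_N)$.
It is a finite extension of $K(z)$, by Lemma~\ref{lem:commutative}.
Put $\cO=k\cap K[[z]]$, and write $\cO\cP$ for the set of finite sums of products $\phi\,T$ with $\phi\in\cO$ and $T\in\cP$.

\begin{lemma}\label{lem:jacobian}
The row $Y=(\delta S_1,\ldots,\delta S_N)$ satisfies an equation $Y=YA+b$, where the matrix $A$ and the row $b$ have entries in $\cO\cP$.
The matrix $A$ vanishes when $z$ and all letters are set to zero.
\end{lemma}

\begin{proof}
We apply $\delta$ to each equation of the system.
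A monomial of the system evaluates to a product $T_1\cdots T_l$ in which each factor is a letter or one of the $S_j$.
By \eqref{eq:leibniz},
\[
	\delta(T_1\cdots T_l)=\sum_{i=1}^l\delta(T_i)\cdot\theta(T_1\cdots T_{i-1})\,T_{i+1}\cdots T_l .
\]
The terms in which $T_i$ is a letter contribute to $b$, and the others contribute to $YA$.
In the second case $l\geq2$, because the system is proper.
The coefficient of $\delta(T_i)$ then has a factor with zero constant term.
\end{proof}

The coefficients of this equation are algebraic functions of $z$.
They become rational once $z$ is replaced by a function which has only one zero on the corresponding curve.

\begin{lemma}\label{lem:parameter}
There are $e\geq1$ and $t\in\cO$, of order $e$ in $z$, such that each $\phi\in\cO$ can be written as
$\phi=\sum_{i=0}^{e-1}z^i\phi_i$
with $\phi_i\in K(t)\cap K[[t]]$.
\end{lemma}

\begin{proof}
The order of vanishing in $z$ is a place $p$ of the function field $k/K$.
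Its residue field is $K$, so it has degree one.
By the Riemann--Roch theorem, some $f\in k$ has pole divisor $e\cdot p$ with $e\geq1$, and then $[k:K(f)]=e$ (see \cite[Proposition~1.6.6 and Theorem~1.4.11]{Stichtenoth}).
Let $t=1/f$.

For $0\leq i<e$ and $m\geq0$, the series $z^it^m$ has order $i+em$.
Every non-negative integer occurs exactly once in this way, so $1,z,\ldots,z^{e-1}$ is a basis of $K[[z]]$ over $K[[t]]$.
These $e$ elements are therefore independent over $K((t))$, and so they are also a basis of $k$ over $K(t)$.
By the same independence, the two resulting expansions of $\phi$ coincide.
\end{proof}

\begin{lemma}\label{lem:recurrent}
There are recurrent sequences $\eta^{(0)},\ldots,\eta^{(e-1)}$ such that, for each $\ell\geq0$, the sets
\[
	\{h_j\mid1\leq j\leq\ell\}
	\qquad\text{and}\qquad
	\{\eta^{(i)}_m\mid i+em\leq\ell\}
\]
span the same $K$-subspace of $\cP$.
\end{lemma}

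\begin{proof}
There is a unique expansion
\[
	\delta S=\sum_{i=0}^{e-1}\sum_{m\geq0}\eta^{(i)}_m\,z^it^m
	\qquad\text{with }\eta^{(i)}_m\in\cP.
\]
The claim about spans holds because $\{z^j\mid j\leq\ell\}$ and $\{z^it^m\mid i+em\leq\ell\}$ are two bases of $K[[z]]/(z^{\ell+1})$.
It remains to check that each $\eta^{(i)}$ is recurrent.

The rows of length $N$ over $\cP[[z]]$ form a free left $\cP[[t]]$-module, with a basis consisting of the standard rows multiplied by $1,z,\ldots,z^{e-1}$.
In these coordinates, Lemma~\ref{lem:jacobian} reads
\[
	Y'=Y'A'+b',
\]
where $Y'$ is a row of length $Ne$ whose entries include the series $\sum_m\eta^{(i)}_mt^m$.
By Lemma~\ref{lem:parameter}, there is a polynomial $q\in K[t]$ with $q(0)=1$ such that $Q=q\,(I-A')$ and $q\,b'$ are polynomials in $t$ over $\cP$.
Let $d$ bound their degrees, and write $Q=\sum_{l=0}^dQ_lt^l$.

We claim that $Q_0$ is invertible over $\cP$.
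Let $A_0$ be the matrix obtained from $A$ by setting all letters to zero, so that its entries lie in $zK[[z]]$.
Setting $t$ and all letters to zero in $A'$ gives the matrix of right multiplication by $A_0$ on rows over $K[[z]]/(z^e)$.
This matrix is nilpotent, so the constant term of $Q_0$ is invertible, which proves the claim.

Write $Y'=\sum_mY_mt^m$.
Comparing coefficients in $Y'Q=q\,b'$ gives
\[
	Y_m=-\sum_{l=1}^dY_{m-l}\,Q_l\,Q_0^{-1}\qquad\text{for all }m>d.
\]
Hence the rows $\sigma_m=(Y_m,Y_{m+1},\ldots,Y_{m+d})$ satisfy $\sigma_{m+1}=\sigma_mM$ for a fixed matrix $M$ over $\cP$.
Each $\eta^{(i)}_m$ is a fixed entry of $\sigma_m=\sigma_0M^m$.
\end{proof}

\section{Ladders}\label{sec:ladders}

We now bring in the geometry of $G$.
Informally, a ladder consists of two families of paths which stay away from each other, together with one path that crosses from the first family to the second.

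\begin{definition}
Let $r\in\mathbb{N}$.
An \emph{$r$-ladder} is a triple $(\cU,w,\cV)$, where $w$ is a word, $\cU$ is a finite non-empty set of words closed under taking suffixes, $\cV$ is a finite non-empty set of words closed under taking prefixes, and
\[
	\|\overline{uwv}\|>r\qquad\text{for all }u\in\cU\text{ and }v\in\cV.
\]
We call $w$ the \emph{bridge}.
The \emph{rank} of $T\in\cP$ across the ladder is the rank of the matrix
\[
	[T]=\bigl(T(uwv)\bigr)_{u\in\cU,\,v\in\cV}.
\]
\end{definition}

\begin{definition}\label{def:filtration}
Let $\cF_r$ be the set of series $T\in\cP$ such that, for each word $w$, the rank of $T$ is bounded over all $r$-ladders with bridge $w$.
\end{definition}

Every $(r+1)$-ladder is an $r$-ladder, so $\cF_0\subseteq\cF_1\subseteq\cdots$.

\begin{lemma}\label{lem:support}
If $\|\overline v\|\leq r$ for each word $v$ in the support of $T$, then $T\in\cF_r$.
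\end{lemma}

\begin{proof}
The matrix $[T]$ is zero on every $r$-ladder.
\end{proof}

\begin{lemma}\label{lem:quotients}
If $T\in\cF_r$ and $p\in X^*$, then $\partial_pT$ and $\partial^pT$ belong to $\cF_{r+|p|}$.
\end{lemma}

\begin{proof}
By induction and symmetry, it is enough to treat $\partial_xT$ for a letter $x$.
If $(\cU,w,\cV)$ is an $(r+1)$-ladder, then $(\cU\cup x\,\cU,w,\cV)$ is an $r$-ladder.
The matrix $[\partial_xT]$ on the first is a submatrix of $[T]$ on the second.
\end{proof}

\begin{lemma}\label{lem:closure}
Each $\cF_r$ is a subalgebra of $\cP$.
If a square matrix over $\cF_r$ has invertible constant term, then its inverse also has entries in $\cF_r$.
\end{lemma}

\begin{proof}
The set $\cF_r$ is a subspace, and it contains $1$ by Lemma~\ref{lem:support}.
Fix an $r$-ladder $(\cU,w,\cV)$, and note that $w\neq\varepsilon$.
For $T\in\cP$, define square matrices $L_T$ and $R_T$, indexed by $\cU$ and $\cV$ respectively, by
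\[
	L_T(pu,u)=T(p)\qquad\text{and}\qquad R_T(v,vp)=T(p),
\]
with all other entries zero.
Sorting the factorisations of $uwv$ by the position of the cut, we find that
\begin{equation}\label{eq:product}
	[TT']=L_T\,[T']+[T]\,R_{T'}+Z,
\end{equation}
where $Z(u,v)$ is the sum of $T(uw_1)\,T'(w_2v)$ over all factorisations $w=w_1w_2$ into non-empty words.
The rank of $Z$ is less than $|w|$.
Thus $\cF_r$ is closed under products.

Now suppose that $T\in\cF_r$ and $T(\varepsilon)\neq0$, and take $T'=T^{-1}$ in \eqref{eq:product}.
The left side is zero.
The matrix $L_T$ is triangular with non-zero diagonal, so it is invertible, and
$\operatorname{rank}[T^{-1}]\leq\operatorname{rank}[T]+|w|$.
Hence $T^{-1}\in\cF_r$.
The statement for matrices follows by Gaussian elimination, with pivots that have non-zero constant term.
\end{proof}

\section{Recurrent sequences and the filtration}\label{sec:doubling}

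A recurrent sequence comes with a factorisation $\eta_{m+m'}=(\alpha M^m)(M^{m'}\beta)$.
We know nothing about the supports of the two factors, and this is exactly where the cancellations are hidden.
We will replace them with factors which are built from the sequence itself.
The next lemma adapts the idea behind the inertia theorem for power series rings \cite[\S2.9]{Cohn}, while keeping track of the number of letters that are removed.

\begin{lemma}\label{lem:inertia}
Let $b_0,b_1,b_2,\ldots$ be columns of the same length over $\cP$.
There are a matrix $E$ over $\cP$ and an integer $c\geq0$ with the following properties.
\begin{enumerate}
	\item The columns of the constant term $E(\varepsilon)$ are linearly independent.
	\item Each $b_m$ is equal to $Eb'_m$ for some column $b'_m$ over $\cP$.
	\item For each column $b$ of $E$, there are scalars $\lambda_{j,u}$, where $j\leq c$ and $|u|\leq c$, such that
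	\begin{equation}\label{eq:admissible}
		a\,b=\sum_{j,u}\lambda_{j,u}\,\partial^u(a\,b_j)
		\qquad\text{for every row $a$ over $\cP$.}
	\end{equation}
\end{enumerate}
The same holds with rows and columns, and left and right, interchanged.
\end{lemma}

\begin{proof}
Let $\cB$ be the smallest $K$-space of columns which contains every $b_m$, and which contains each $\partial^xb$ whenever $b\in\cB$ and $b(\varepsilon)=0$.
The columns $b$ which satisfy \eqref{eq:admissible}, for some finite family of scalars, form a $K$-space containing every $b_m$.
If such a column has zero constant term, then $a\,(\partial^xb)=\partial^x(ab)$ by \eqref{eq:quotient}, so $\partial^xb$ is another such column.
Hence every element of $\cB$ satisfies an identity of the form \eqref{eq:admissible}.

The constant terms of the elements of $\cB$ form a finite-dimensional space.
As the columns of $E$, take elements of $\cB$ whose constant terms are a basis of this space.
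Then (1) holds, and (3) holds for large enough $c$.

Given $b\in\cB$, choose a scalar column $\gamma$ such that $b-E\gamma$ has zero constant term.
By \eqref{eq:quotient},
\[
	b=E\gamma+\sum_{x\in X}b^{(x)}\,x,
	\qquad\text{where }b^{(x)}=\partial^x(b-E\gamma)\in\cB.
\]
Apply the same step to each $b^{(x)}$, and continue.
After $n$ steps the remainder is supported on words of length at least $n$.
In the limit we obtain $b=E\sum_{v\in X^*}\gamma_v\,v$ for some scalar columns $\gamma_v$, which proves (2).
\end{proof}

Taking $a$ to be a standard row in \eqref{eq:admissible} shows that the entries of $E$ are themselves linear combinations of the entries of the columns $\partial^ub_j$, with $j\leq c$ and $|u|\leq c$.

\begin{lemma}\label{lem:doubling}
For each recurrent sequence $(\eta_m)$, there is an integer $c$ such that, for all $n,r\in\mathbb{N}$,
\[
	\eta_0,\ldots,\eta_{n+c}\in\cF_r
	\qquad\text{implies}\qquad
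	\eta_0,\ldots,\eta_{2n}\in\cF_{r+c}.
\]
\end{lemma}

\begin{proof}
We may assume that the sequence is not identically zero.
Write $\eta_m=\alpha M^m\beta$, and put $a_m=\alpha M^m$ and $b_m=M^m\beta$.
Apply Lemma~\ref{lem:inertia} to the columns $b_m$, to obtain a matrix $E$, an integer $c_1$, and columns $b'_m$ with $b_m=Eb'_m$.
The rows $a'_m=a_mE$ satisfy
\[
	a'_m\,b'_{m'}=\eta_{m+m'}.
\]
Next, apply the row version of the lemma to the $a'_m$.
This gives a matrix $F$, an integer $c_2$, and rows $a''_m$ with $a'_m=a''_mF$.
The rows of $F(\varepsilon)$ are independent, so there is a scalar matrix $C$ with $F(\varepsilon)\,C=I$.
Then $FC$ is invertible and $a''_m=a'_m\,C\,(FC)^{-1}$.
Therefore
\begin{equation}\label{eq:factor}
	\eta_{m+m'}=a'_m\cdot C\,(FC)^{-1}\cdot\bigl(F\,b'_{m'}\bigr).
\end{equation}

Let $c=c_1+c_2$, and suppose that $\eta_0,\ldots,\eta_{n+c}\in\cF_r$.
We examine the three factors using Lemmas~\ref{lem:quotients} and~\ref{lem:closure}.
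\begin{itemize}
	\item By \eqref{eq:admissible}, the entries of $a'_m$ are linear combinations of series $\partial^u\eta_{m+j}$ with $j\leq c_1$ and $|u|\leq c_1$.
	They lie in $\cF_{r+c_1}$ whenever $m\leq n+c_2$.
	\item The entries of $F$ are linear combinations of entries of rows $\partial_ua'_j$ with $j\leq c_2$ and $|u|\leq c_2$.
	They lie in $\cF_{r+c}$, and hence so do the entries of $C\,(FC)^{-1}$.
	\item By the row version of \eqref{eq:admissible}, the entries of $Fb'_{m'}$ are linear combinations of series $\partial_u(a'_jb'_{m'})=\partial_u\eta_{j+m'}$ with $j\leq c_2$ and $|u|\leq c_2$.
	They lie in $\cF_{r+c_2}$ whenever $m'\leq n$.
\end{itemize}
By \eqref{eq:factor}, we have $\eta_{m+m'}\in\cF_{r+c}$ for all $m,m'\leq n$.
\end{proof}

Iterating this lemma gives the estimate that we need.

\begin{corollary}\label{cor:log}
Let $S$ be an algebraic series whose support is contained in the word problem, and define $h_j$ by \eqref{eq:h}.
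There is a constant $c_0$ such that, for each $\ell\geq2$, the series $h_1,\ldots,h_\ell$ lie in $\cF_r$ for some $r\leq c_0\log\ell$.
\end{corollary}

\begin{proof}
If $h_j(v)\neq0$, then $\overline v=\overline u^{\,-1}$ for some word $u$ of length $j$.
So $h_j\in\cF_j$ by Lemma~\ref{lem:support}.
Let $(\eta_m)$ be one of the $e$ recurrent sequences in Lemma~\ref{lem:recurrent}.
Each $\eta_m$ is a linear combination of finitely many $h_j$.
We may thus define $\varrho(n)$ to be the least $r$ such that $\eta_0,\ldots,\eta_n\in\cF_r$.
This function is non-decreasing.
Lemma~\ref{lem:doubling}, with $n+c$ in place of $n$, gives
\[
	\varrho(2n+2c)\leq\varrho(n+2c)+c .
\]
It follows that $\varrho(2^s+2c)\leq\varrho(1+2c)+sc$ for all $s$, and so $\varrho(n)=O(\log n)$.
Finally, $h_1,\ldots,h_\ell$ are linear combinations of the terms $\eta^{(i)}_m$ with $m\leq\ell$.
\end{proof}

\section{Main theorem}\label{sec:main}

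The series $h_1+\cdots+h_\ell$ detects group elements at a distance proportional to $\ell$.
By Corollary~\ref{cor:log}, it nevertheless has bounded rank across ladders of logarithmic width.
A cone with a large frontier would make these two facts incompatible.

\ThmA*

\begin{proof}
Lemmas~\ref{lem:ms} and~\ref{lem:cs} show that (1) implies (2), and it is immediate that (2) implies (3).
Suppose that $S$ is a series as in (3).
We will bound the frontiers of the cones of $\Gamma$, so that (1) follows from Lemma~\ref{lem:frontier}.

By Corollary~\ref{cor:log}, we can choose $\ell$ and $r$ such that
\[
	H=h_1+\cdots+h_\ell\in\cF_r
	\qquad\text{and}\qquad
	D=r+2\kappa+1\leq\ell/\kappa.
\]
The coefficient $H(v)$ is the sum of $S(uv)$ over all words $u$ with $1\leq|u|\leq\ell$.
These terms are non-negative rational numbers, and they are positive exactly when $\overline u=\overline v^{\,-1}$.
Since $\kappa D\leq\ell$ and $K$ has characteristic zero, we have
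\begin{equation}\label{eq:detect}
	H(v)\neq0\ \text{ if }\|\overline v\|=D,
	\qquad\text{and}\qquad
	H(v)=0\ \text{ if }\|\overline v\|>\ell.
\end{equation}
There are finitely many words of length at most $\kappa D$.
So, by Definition~\ref{def:filtration}, one integer $\nu$ bounds the rank of $H$ across all $r$-ladders whose bridge has length at most $\kappa D$.

Let $V$ be a cone of level $n$.
If $n<D$, then $\operatorname{Fr}(V)\subseteq B_D$, so we assume that $n\geq D$.
Let $\Omega$ be a maximal subset of $\operatorname{Fr}(V)$ whose points are pairwise at distance greater than $\ell+D$.
Then
\[
	|\operatorname{Fr}(V)|\leq|\Omega|\cdot|B_{\ell+D}|,
\]
and it is enough to prove that $|\Omega|\leq\nu$.

For each $g\in\Omega$, let $g^-$ be the vertex at distance $D$ from $g$ on some geodesic from $1$ to $g$.
Thus $g^-\in B_{n-D}$.
Fix $g_0\in\Omega$, and let $w$ be a word of length at most $\kappa D$ which labels a path from $g_0^-$ to $g_0$.
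The sets $B_{n-D}$ and $V$ are both connected in $\Gamma$.
By the choice of $\kappa$, for each $g\in\Omega$ there are words $u_g,v_g\in X^*$ such that
\begin{itemize}
	\item $u_g$ labels a path from $g^-$ to $g_0^-$, all of whose vertices $p$ satisfy $\|p\|\leq n-D+\kappa$; and
	\item $v_g$ labels a path from $g_0$ to $g$, all of whose vertices $q$ satisfy $\|q\|\geq n-\kappa$.
\end{itemize}
Let $\cU$ be the set of suffixes of the words $u_g$, and let $\cV$ be the set of prefixes of the words $v_g$.
If $u\in\cU$ and $v\in\cV$, then $\overline{uwv}=p^{-1}q$ for vertices $p$ and $q$ as above, and so
\[
	\|\overline{uwv}\|\geq\|q\|-\|p\|\geq D-2\kappa>r.
\]
Hence $(\cU,w,\cV)$ is an $r$-ladder.

For $g,g'\in\Omega$, the word $u_g\,w\,v_{g'}$ labels a path from $g^-$ to $g'$.
The distance between these two vertices is $D$ if $g=g'$, and is greater than $\ell$ otherwise.
By \eqref{eq:detect}, the matrix
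\[
	\bigl(H(u_g\,w\,v_{g'})\bigr)_{g,g'\in\Omega}
\]
is diagonal with non-zero diagonal entries.
It is a submatrix of $[H]$, and therefore $|\Omega|\leq\nu$.
\end{proof}

Both corollaries follow quickly.

\CorAa*

\begin{proof}
If $G$ is virtually free, then $W=1+S_1$ for some proper system, and this system computes the cogrowth by \eqref{eq:automaton}.
Conversely, suppose that a proper system computes the cogrowth.
For each word $w$, we apply \eqref{eq:automaton} with $R=\{w\}$ to find that $(1+S_1)(w)=W(w)$.
Thus $W=1+S_1$ is algebraic, and Theorem~\ref{thm:main} shows that $G$ is virtually free.
\end{proof}

\CorAb*

\begin{proof}
One direction is Lemma~\ref{lem:ms}.
For the other, suppose that the co-word problem $L$ is unambiguous context-free.
The same is true of $X^*$, so Lemma~\ref{lem:cs} shows that
\[
	W=\sum_{w\in X^*}w-\sum_{w\in L}w
\]
is algebraic over $\mathbb{Q}$.
We conclude by Theorem~\ref{thm:main}.
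\end{proof}

The same proof applies whenever the indicator function of the word problem is a linear combination of indicator functions of unambiguous context-free languages.
We end with the virtually abelian case, which is independent of the previous sections.

\ThmB*

\begin{proof}
Suppose that $\mathbb{Z}^n$ has finite index in $G$, and let $t_1=1,t_2,\ldots,t_d$ be right coset representatives.
We use the coset labelling of \cite[\S5]{Bishop}.
For $w\in X^*$, let the $(i,j)$ entry of $\mu(w)$ be the monomial $y_1^{a_1}\cdots y_n^{a_n}$ if $t_i\,\overline w\,t_j^{-1}=(a_1,\ldots,a_n)\in\mathbb{Z}^n$, and let it be zero if $t_i\,\overline w\,t_j^{-1}\notin\mathbb{Z}^n$.
Then $\mu$ is a monoid homomorphism, and $W(w)$ is the constant term of the $(1,1)$ entry of $\mu(w)$.

Conversely, suppose that $W$ is given by $\alpha$, $\mu$ and $\beta$ as in Definition~\ref{def:ct}.
Extend $\mu$, the coefficient function $w\mapsto W(w)$, and the evaluation $w\mapsto\overline w$ linearly to the free algebra $K\langle X\rangle$.
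If $\mu(p)=0$, then $W(pv)=0$ for every word $v$.
But $W(pv)$ is the coefficient of $\overline v^{\,-1}$ in the element $\overline p$ of the group algebra $KG$, so $\overline p=0$.
Thus $KG$ is a quotient of $\mu(K\langle X\rangle)$.
The latter is an algebra of matrices over a commutative ring, so it satisfies a polynomial identity, and then so does $KG$.
Isaacs and Passman~\cite{IP} proved that a group algebra in characteristic zero satisfies a polynomial identity only if the group has an abelian subgroup of finite index.
\end{proof}

\end{document}
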